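# A short proof of the weighted Littlewood–Paley–Stein inequalities for the discrete Jacobi operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas, Ciaurri and Labarga proved that the $g_k$-functions of the discrete Jacobi heat semigroup give equivalent norms on $\ell^p(\mathbb N,w)$, for $w\in A_p$ and $\alpha,\beta\ge-1/2$. We give a short direct proof for all $k$ at once. It uses neither transplantation nor any explicit evaluation of a heat kernel. Orthogonality lets us subtract a polynomial from the spectral multiplier, after which the Calderón–Zygmund estimates follow by taking absolute values. The proof works in the larger range $\alpha\ge-1/2$, $\beta>-1$.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$ and $\alpha,\beta>-1$. Let $p_n$ be the orthonormal Jacobi polynomials, with $p_n(1)>0$, for the measure
$$d\mu(x)=(1-x)^\alpha(1+x)^\beta\,dx\quad\text{on }[-1,1].$$
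The map $\mathcal Ff=\sum_m f(m)p_m$ is unitary from $\ell^2=\ell^2(\mathbb N)$ onto $L^2(\mu)$. It turns the matrix $J$ of the three-term recurrence into multiplication by $x$. The heat semigroup $W_t=e^{t(J-I)}$ and its Littlewood–Paley–Stein functions are
$$W_tf(n)=\int e^{-t(1-x)}\,\mathcal Ff(x)\,p_n(x)\,d\mu(x),\qquad 
g_k(f)(n)=\Big(\int_0^\infty\big|t^k\partial_t^kW_tf(n)\big|^2\frac{dt}{t}\Big)^{1/2}.$$

For $1<p<\infty$ and a positive sequence $w$, write $\|f\|_{p,w}=(\sum_n|f(n)|^pw(n))^{1/p}$, and likewise for vector-valued $f$. We say that $w\in A_p$ if
$$\sup_I\Big(\frac1{\#I}\sum_Iw\Big)\Big(\frac1{\#I}\sum_Iw^{-1/(p-1)}\Big)^{p-1}<\infty,$$
where $I$ ranges over the finite intervals of $\mathbb N$.

**Theorem 1.** *Let $\alpha\ge-1/2$, $\beta>-1$, $k\in\{1,2,\dots\}$, $1<p<\infty$ and $w\in A_p$. There is a constant $C$ such that*
$$C^{-1}\|f\|_{p,w}\le\|g_k(f)\|_{p,w}\le C\|f\|_{p,w},\qquad f\in\ell^2\cap\ell^p(\mathbb N,w).$$

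### Previous results

Ciaurri, Gillespie, Roncal, Torrea and Varona [5] treated $g_1$ for the discrete Laplacian on $\mathbb Z$. Betancor, Castro, Fariña and Rodríguez-Mesa [4] proved Theorem 1 for $\alpha=\beta>-1/2$. Arenas, Ciaurri and Labarga [2, Theorem 1.1] proved it for all $\alpha,\beta\ge-1/2$.

The proof in [2] is the simplest earlier one that I know for that range. Its upper bound has three stages.

1. It reduces to $\alpha=\beta=-1/2$ by Krivine's theorem and a weighted transplantation theorem. The latter extends a theorem of Askey [3] and occupies a separate paper [1], with its own long Calderón–Zygmund analysis.
2. It reduces to $k=1$ by induction, using Krivine's theorem again.
3. It writes the remaining kernel in terms of modified Bessel functions, estimates five double integrals obtained from Schläfli's formula, and applies Calderón–Zygmund theory again.

### What is new

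We replace all three stages, including the whole of [1], by two short lemmas and one application of the ordinary Calderón–Zygmund theorem. The argument proves the following statement, which contains the upper bound in Theorem 1.

**Theorem 2.** *Let $\alpha\ge-1/2$ and $\beta>-1$. Let $H$ be a separable Hilbert space, and let $M\in C^2([-1,1);H)$ satisfy*
$$\|M^{(j)}(x)\|\le A(1-x)^{-j},\qquad j=0,1,2.\tag{1}$$
*For $f\in\ell^2$ put $Tf(n)=\int M\,\mathcal Ff\,p_n\,d\mu\in H$. If $1<p<\infty$ and $w\in A_p$, then $\|Tf\|_{p,w}\le C\|f\|_{p,w}$, with $C$ independent of $f$.*

The range $-1<\beta<-1/2$ is not covered by [2]. It requires no extra work here, because we never estimate $p_n$ pointwise near $x=-1$.

Subtracting a polynomial approximant is a familiar way to bound the entries of a function of a band matrix; see Demko, Moss and Smith [6] and Remling [8, §3]. Those arguments use uniform approximation, which gives no decay here, because the multiplier for $g_k$ has no limit at $x=1$. We use instead the fact that the approximation error is concentrated near that point. The approximant comes from Jackson's classical convolution construction. The lower bound follows from the upper bound by the usual duality argument, as in [2].

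The implicit constants in $\lesssim$ and $\asymp$ depend only on $\alpha,\beta,A,k,p,w$.

## 2. The classical facts used

**Jacobi polynomials.** Put $a=\alpha+\frac12$ and $R_n=R_n^{(\alpha,\beta)}=p_n/p_n(1)$. For all $\alpha,\beta>-1$ and $n\in\mathbb N$,
$$\|R_n\|_{L^2(\mu)}\asymp(n+1)^{-a},\tag{2}$$
$$|R_n(\cos\theta)|\lesssim\big(1+(n+1)\theta\big)^{-a},\qquad 0\le\theta\le\pi/2,\tag{3}$$
$$R_n(x)-R_{n+1}(x)=\frac{2n+\alpha+\beta+2}{2(\alpha+1)}\,(1-x)\,R_n^{(\alpha+1,\beta)}(x).\tag{4}$$
These are formulas (4.3.3), (7.32.5) and (4.5.4) of Szegő [9], rewritten using $P_n^{(\alpha,\beta)}(1)=\binom{n+\alpha}{n}\asymp(n+1)^\alpha$.

**The Calderón–Zygmund theorem.** *Let $S:\ell^2\to\ell^2(\mathbb N;H)$ be bounded and linear, with $Sf(n)=\sum_mK(n,m)f(m)$ for finitely supported $f$. Suppose that $K(n,m)=K(m,n)$ and that, for some $\delta\in(0,1]$ and all $n\ne m$,*
$$\|K(n,m)\|\lesssim\frac1{|n-m|},\qquad 
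\|K(n,m)-K(l,m)\|\lesssim\frac{|n-l|^\delta}{|n-m|^{1+\delta}}\quad\text{if }|n-l|\le\tfrac12|n-m|.\tag{5}$$
*Then $\|Sf\|_{p,w}\le C\|f\|_{p,w}$ for $1<p<\infty$, $w\in A_p$ and finitely supported $f$.*

This is the standard weighted theorem for vector-valued singular integrals on a space of homogeneous type, applied to $\mathbb N$ with its usual distance and counting measure. See, for example, [7, Theorem 6.1].

## 3. Two lemmas

**Lemma 3.** *Let $M$ satisfy (1). For each $r>0$ there is a polynomial $Q_r$ of degree less than $r$, with coefficients in $H$, such that*
$$\|(M-Q_r)(\cos\theta)\|\lesssim(1+r\theta)^{-2},\qquad0<\theta\le\pi .$$

*Proof.* The function $\Phi(\theta)=M(\cos\theta)$, defined off $2\pi\mathbb Z$, is bounded, even and $2\pi$-periodic. By (1),
$$\|\Phi''(\theta)\|=\|M''(\cos\theta)\sin^2\theta-M'(\cos\theta)\cos\theta\|\le\frac{3A}{1-\cos\theta}\lesssim\theta^{-2},\qquad 0<\theta\le\tfrac{3\pi}2 .$$
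Let $0<\theta\le\pi$. Taylor's formula for $|s|\le\theta/2$, and the boundedness of $\Phi$ for $|s|>\theta/2$, give
$$\|\Phi(\theta+s)+\Phi(\theta-s)-2\Phi(\theta)\|\lesssim\min(1,s^2/\theta^2)\quad\text{for a.e. }s\in\mathbb R.\tag{6}$$

Fix an even Schwartz function $\eta$ whose Fourier transform $\hat\eta(\xi)=\int\eta(s)e^{-is\xi}ds$ equals $1$ at $0$ and vanishes for $|\xi|\ge1$. Set
$$\Phi_r(\theta)=\int_{\mathbb R}\Phi(\theta-s/r)\,\eta(s)\,ds .$$
This function is continuous, even and $2\pi$-periodic. Its $j$th Fourier coefficient is $\hat\eta(j/r)$ times that of $\Phi$, so it vanishes for $|j|\ge r$. Hence $\Phi_r(\theta)=Q_r(\cos\theta)$ with $\deg Q_r<r$. Finally,
$$\Phi_r(\theta)-\Phi(\theta)=\frac12\int_{\mathbb R}\big[\Phi(\theta+s/r)+\Phi(\theta-s/r)-2\Phi(\theta)\big]\eta(s)\,ds .$$
By (6), the norm of this is $\lesssim\min(1,(r\theta)^{-2})\lesssim(1+r\theta)^{-2}$. ∎

From now on $\alpha\ge-1/2$, that is, $a\ge0$. We renormalize the polynomials slightly:
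$$q_n=(n+1)^aR_n=\kappa_np_n,\qquad\text{where }\kappa_n=\|q_n\|_{L^2(\mu)}\asymp1\text{ by (2)}.$$
Let $\delta=\min(a,\frac12)$ if $a>0$, and $\delta=\frac12$ if $a=0$. In both cases $s\mapsto s^a$ is $\delta$-Hölder on $(0,1]$.

The next lemma says that $q_n$ varies slowly with $n$ near $x=1$. Related bounds, for degrees $n$ and $n+2$, appear in [1, §4].

**Lemma 4.** *For $n,l\in\mathbb N$ and $0<\theta\le\pi/2$,*
$$\theta^a|q_n(\cos\theta)|\lesssim1,\qquad\theta^a|(q_l-q_n)(\cos\theta)|\lesssim(|l-n|\theta)^\delta .$$

*Proof.* The first bound follows from (3). For the second, let $n<l$, $u=(n+1)\theta$ and $v=(l+1)\theta$. By the first bound we may assume that $v-u\le1$. Omitting the argument $\cos\theta$, write
$$\theta^a(q_l-q_n)=u^a(R_l-R_n)+(v^a-u^a)R_l .$$
By (4), and by (3) for the parameters $(\alpha+1,\beta)$, we have for $j\ge n$
$$|R_{j+1}-R_j|\lesssim(j+1)\theta^2\big((j+1)\theta\big)^{-a-1}\le\theta u^{-a}.$$
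Summing over $n\le j<l$ gives $u^a|R_l-R_n|\lesssim v-u\le(v-u)^\delta$. For the other term, (3) gives
$$(v^a-u^a)|R_l|\lesssim\Big(\frac v{1+v}\Big)^a-\Big(\frac u{1+v}\Big)^a\lesssim(v-u)^\delta .$$
Since $v-u=(l-n)\theta$, the lemma follows. ∎

## 4. Proof of Theorem 2

Parseval's identity, applied to each coordinate in an orthonormal basis of $H$, gives
$$\sum_n\langle Tf(n),Th(n)\rangle=\int\|M\|^2\,\mathcal Ff\,\overline{\mathcal Fh}\,d\mu,\qquad f,h\in\ell^2.\tag{7}$$
Thus $T$ is bounded from $\ell^2$ to $\ell^2(\mathbb N;H)$. Since $\kappa_n\asymp1$, so is the operator $Sf=\kappa\,T(\kappa f)$, whose kernel is
$$K(n,m)=\int M\,q_nq_m\,d\mu=K(m,n).$$

We check (5). Fix $n\ne m$, and put $r=|n-m|/2\ge\frac12$ and $E=M-Q_r$. If $|l-n|\le r$, then $|l-m|\ge r>\deg Q_r$. So $Q_r\,q_{\min(l,m)}$ has degree less than $\max(l,m)$, and orthogonality gives $\int Q_r\,q_lq_m\,d\mu=0$. Therefore
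$$K(l,m)=\int E\,q_lq_m\,d\mu\qquad\text{whenever }|l-n|\le r.\tag{8}$$

On $[0,1]$, substitute $x=\cos\theta$. There $d\mu\asymp\theta^{2a}d\theta$, and $\theta^a|q_m|\lesssim1$ by Lemma 4. On $[-1,0]$, use the Cauchy–Schwarz inequality and $\|q_m\|_{L^2(\mu)}\asymp1$. Bounding $E$ by Lemma 3 on both intervals, we obtain for every polynomial $\varphi$
$$\Big\|\int E\,\varphi\,q_m\,d\mu\Big\|\lesssim\int_0^{\pi/2}\frac{\theta^a|\varphi(\cos\theta)|}{(1+r\theta)^2}\,d\theta+\frac{\|\varphi\|_{L^2(\mu)}}{r^2}.$$

Take first $\varphi=q_n$, and then $\varphi=q_n-q_l$ with $1\le|n-l|\le r$. By (8) and Lemma 4,
$$\|K(n,m)\|\lesssim\int_0^\infty\frac{d\theta}{(1+r\theta)^2}+\frac1{r^2}\lesssim\frac1r,$$
$$\|K(n,m)-K(l,m)\|\lesssim\int_0^\infty\frac{(|n-l|\theta)^\delta}{(1+r\theta)^2}\,d\theta+\frac1{r^2}\lesssim\frac{|n-l|^\delta}{r^{1+\delta}} .$$
The last integral converges because $\delta\le\frac12$. This proves (5).

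The Calderón–Zygmund theorem now gives the weighted bound for $S$ on finitely supported sequences. Since $\kappa_n\asymp 1$, the same bound holds for $T$. For general $f\in\ell^2$, let $f_N=f\mathbf 1_{[0,N]}$. Then $Tf_N(n)\to Tf(n)$ for each $n$ by the $\ell^2$ bound, and Fatou's lemma completes the proof. ∎

## 5. Proof of Theorem 1

**Upper bound.** Take
$$H=L^2\big((0,\infty),dt/t\big),\qquad\psi(s)=s^ke^{-s},\qquad M(x)(t)=\psi\big(t(1-x)\big).$$
For $j=0,1,2$ we have $|s^j\psi^{(j)}(s)|\lesssim se^{-s/2}$. Dominated convergence shows that $M\in C^2([-1,1);H)$, and the dilation invariance of $dt/t$ gives
$$(1-x)^{2j}\|M^{(j)}(x)\|^2=\int_0^\infty|s^j\psi^{(j)}(s)|^2\frac{ds}s<\infty .$$
So (1) holds. The case $j=0$ also shows that $\|M(x)\|^2$ is the constant $c_k=4^{-k}\Gamma(2k)$.

Differentiating under the integral that defines $W_t$ shows that $Tf(n)$ is the function $t\mapsto(-t)^k\partial_t^kW_tf(n)$. Hence $g_k(f)(n)=\|Tf(n)\|$, and Theorem 2 gives the upper bound.

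**Lower bound.** Let $p'=p/(p-1)$ and $\sigma=w^{-1/(p-1)}$. The definition of $A_p$ shows that $\sigma\in A_{p'}$. Let $h$ be finitely supported. By (7), Hölder's inequality and the upper bound for $(p',\sigma)$,
$$c_k\Big|\sum_nf(n)\overline{h(n)}\Big|=\Big|\sum_n\langle Tf(n),Th(n)\rangle\Big|\le\|g_k(f)\|_{p,w}\|g_k(h)\|_{p',\sigma}\lesssim\|g_k(f)\|_{p,w}\|h\|_{p',\sigma}.$$
Taking the supremum over such $h$ with $\|h\|_{p',\sigma}\le1$ gives $\|f\|_{p,w}\lesssim\|g_k(f)\|_{p,w}$. ∎

## 6. The other results of [2]

These also follow directly, for $\alpha\ge-1/2$ and $\beta>-1$.

**Poisson $g_k$-functions.** For the semigroup $e^{-t\sqrt{I-J}}$, use $M(x)(t)=\psi(t\sqrt{1-x})$ in Section 5. The operator $(1-x)\partial_x$ acts on $\psi$ as $-\frac12s\partial_s$, so (1) holds. Again $\|M(x)\|^2=c_k$, so both inequalities of Theorem 1 follow in the same way.

**Laplace type multipliers.** For $b\in L^\infty(0,\infty)$, let $M(x)=(1-x)\int_0^\infty e^{-t(1-x)}b(t)\,dt$. Differentiation under the integral gives (1) with $H=\mathbb C$. By Theorem 2 these multipliers, which include the imaginary powers of $I-J$, are bounded on $\ell^p(\mathbb N,w)$ for $1<p<\infty$ and $w\in A_p$.
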